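\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{example*}{Example}
\def\TT{\mathbb T}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\EE{\mathbb E}
\def\PP{\mathcal P}\def\veps{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Strongly mixing operators, type and cotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on any complex separable Fr\'echet space, an operator whose unimodular eigenvectors remain spanning after the removal of any Lebesgue-null set of eigenvalues has an invariant measure with full support which is mixing of all orders and has absolutely continuous spectrum. We also determine the scope of the strong mixing criterion of Bayart and Matheron, where only sets of extended uniqueness are removed. This criterion was stated for all spaces. We prove that it holds on all subspaces of $\ell^2(X)$ if and only if $X$ has type 2, even when non-Gaussian measures are allowed, and that its converse holds there if and only if $X$ has cotype 2.
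\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a continuous linear operator on a complex separable Fr\'echet space $X$. Since the work of Flytzanis (\cite{F}) and of Bayart and Grivaux (\cite{BG}), the main source of invariant measures for $T$ has been its \emph{$\TT$-eigenvectors}, the eigenvectors whose eigenvalue lies on the unit circle $\TT$. One expects that the more widely the eigenvalues are spread, the better the mixing properties of these measures will be. The present paper examines how far this principle depends on the space.

Given a family of subsets of $\TT$, consider the requirement that
\begin{equation}\label{span}
\overline{\rm span}\bigcup_{\lambda\in\TT\setminus D}\ker(T-\lambda)=X
\end{equation}
for every Borel set $D$ in the family. For the countable sets, one says that the $\TT$-eigenvectors are \emph{perfectly spanning}. For the sets of extended uniqueness, one says that they are \emph{$\mathcal U_0$-perfectly spanning}; these are the sets which are null for every \emph{Rajchman} measure, i.e. every measure whose Fourier coefficients tend to $0$. For the null sets of the normalized Lebesgue measure $m$, we say \emph{$m$-perfectly spanning}. An ergodic property holds \emph{in the Gaussian sense} if it holds for some invariant Gaussian measure with full support. The main theorem of Bayart and Matheron (\cite[Theorem 1.1]{BM}) makes three assertions.
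\begin{enumerate}[\rm (BM1)]
\item Perfect spanning implies weak mixing in the Gaussian sense.
\item $\mathcal U_0$-perfect spanning implies strong mixing in the Gaussian sense.
\item Both converses hold on Banach spaces with cotype 2.
\end{enumerate}

Assertion (BM2) is correct on Banach spaces with type 2, for which \cite{BM} contains a separate proof. The general argument, however, relies on \cite[Lemma 5.1]{BM}, and the orthonormal family of that lemma need not be complete: it is orthogonal to every centred function which depends only on the piece of the disjoint union containing the first coordinate. This does not affect (BM1) or (BM3). The following elementary example, included only to fix our starting point, shows that some hypothesis is needed.

\begin{example*}
Let $B$ be the weighted backward shift on $c_0$ whose weights satisfy $w_1\cdots w_n=W_n:=\log\log(n+16)$, and put $W_0=1$. The eigenvectors $\sum_n\lambda^nW_n^{-1}e_n$ depend continuously on $\lambda\in\TT$ and span a dense subspace, so they are $m$-perfectly spanning. Suppose that $B$ is strongly mixing in the Gaussian sense. Then $\xi_n:=(B^nx)_0=W_nx_n$ is a nonzero stationary Gaussian sequence whose correlations tend to $0$. For a suitable $d$, Sudakov's minoration gives $\EE\max_{i\le N}|\xi_{id}|\ge c\sqrt{\log N}$. This is impossible, since the left-hand side is at most $W_{Nd}\,\EE\|x\|$.
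\end{example*}

Two questions arise. What survives on an arbitrary space if the measure is not required to be Gaussian? And exactly which geometry do (BM2) and (BM3) require? Our first result needs no assumption on the space and no regularity of the eigenvectors. We say that $(T,\mu)$ has \emph{absolutely continuous spectrum} if the spectral measure of every centred $f\in L^2(\mu)$ is absolutely continuous. This is the ``$L^1(m)$-mixing'' property of \cite{BM}, and it implies strong mixing.

\begin{theorem}\label{A}
Let $X$ be a complex separable Fr\'echet space, and let $T\in\mathfrak L(X)$ have $m$-perfectly spanning $\TT$-eigenvectors. Then $T$ has an invariant probability measure $\mu$ with full support such that $(T,\mu)$ is mixing of all orders and has absolutely continuous spectrum. Moreover, every continuous semi-norm has finite moments of all orders with respect to $\mu$.
\end{theorem}

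It is tempting to conjecture that $\mathcal U_0$-perfect spanning likewise gives some strongly mixing measure. This is false, and the obstruction is precisely the failure of type 2. Recall that $(T,\mu)$ is \emph{rigid} if there are integers $h_k\to\infty$ such that $f\circ T^{h_k}\to f$ for all $f\in L^2(\mu)$. Below, a \emph{subspace} is closed and nonzero, and a measure is \emph{nontrivial} if it is not the point mass at $0$.

\begin{theorem}\label{B}
For a complex separable Banach space $X$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $X$ has type $2$.
\item Every operator on a subspace of $\ell^2(X)$ with $\mathcal U_0$-perfectly spanning $\TT$-eigenvectors is strongly mixing in the Gaussian sense.
\item Every such operator has a nontrivial strongly mixing invariant probability measure.
\end{enumerate}
If $X$ fails type $2$, there is such an operator all of whose weakly mixing invariant probability measures are Gaussian and rigid. For $1\le p<2$, there is one acting on $\ell^p$ itself.
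\end{theorem}

\begin{theorem}\label{C}
For a complex separable Banach space $X$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $X$ has cotype $2$.
\item The converses of {\rm (BM1)} and {\rm (BM2)} hold on every subspace of $\ell^2(X)$.
\item Every operator on a subspace of $\ell^2(X)$ which is strongly mixing in the Gaussian sense has an eigenvalue.
\end{enumerate}
For $2<p<\infty$, some operator on $\ell^p$ itself is strongly mixing in the Gaussian sense and has no eigenvalue.
\end{theorem}

Together with Kwapie\'n's theorem (\cite{Kw}), these results give a dynamical description of Hilbert space.

\begin{corollary}
Strong mixing in the Gaussian sense is equivalent to $\mathcal U_0$-perfect spanning on all subspaces of $\ell^2(X)$ if and only if $X$ is isomorphic to a Hilbert space.
\end{corollary}

Let us place these statements among earlier work.

\begin{remarks*}
\begin{enumerate}[\rm (i)]
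\item Theorem \ref{A} applies whenever $T$ has continuous eigenvector fields, defined on nontrivial arcs, whose values span a dense subspace. Under further assumptions on the type of $X$ or the regularity of the fields, strongly mixing Gaussian measures are constructed in \cite{BG}; their Lebesgue spectrum is studied in \cite[Section 3]{BGMM}.
\item Non-Gaussian strongly mixing measures were obtained from the Frequent Hypercyclicity Criterion by Murillo-Arcila and Peris (\cite{MAP}). The measure in Theorem \ref{A} is infinitely divisible. Mixing criteria and examples for such measures are given by Mau and Privault (\cite{MP}).
\item It is classical that type 2 and cotype 2 are characterized by the inclusions between $L^2(\sigma;X)$ and the space of gamma-radonifying operators from $L^2(\sigma)$ into $X$ (see \cite{N}). This concerns a fixed measure $\sigma$, whereas in Theorem \ref{B} every invariant measure has to be considered. The distinction matters, since (BM1) holds on every space.
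\item Theorem \ref{C} concerns Gaussian measures for a reason: Zhao (\cite{Z}) has announced a Hilbert space operator without eigenvalues which has an ergodic measure with full support.
\item The passage from ergodicity to Gaussianity in Theorem \ref{B} follows the scheme of Foia\c s and Str\u atil\u a (\cite{FS}) and of Zsid\'o, as presented in \cite{P}. The Foia\c s--Str\u atil\u a theorem deals with square-integrable processes whose spectrum is a Kronecker set. Here no moment is assumed, and the spectrum has to carry a Rajchman measure.
\end{enumerate}
\end{remarks*}

Section 2 collects the tools, and Theorem \ref{A} is proved in Section 3. Section 4 introduces a family of operators, which is used in Section 5 to prove Theorems \ref{B} and \ref{C}. Section 6 contains complements and two questions.

\medskip\noindent
{\bf Notation and conventions.} Gaussian measures are centred and invariant under multiplication by unimodular scalars. We denote by $(g_c)$ independent standard complex Gaussian variables, and by $(u_c)$ independent variables uniformly distributed on $\TT$. The topology of a Fr\'echet space is given by semi-norms $\|\cdot\|_1\le\|\cdot\|_2\le\cdots$. A map $\Phi$ into this space \emph{has all moments} if $\int\|\Phi\|_i^p<\infty$ for all integers $i,p\ge1$. We write $\avg_{h<H}$ for the average over $h=0,\dots,H-1$.

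\section{Background}

\subsection{Type, cotype and independent sums}
A Banach space has type 2 (resp. cotype 2) if the ratio $\EE\|\sum g_ix_i\|^2/\sum\|x_i\|^2$ is bounded above (resp. away from $0$) over all finite families of nonzero vectors. Both properties pass from $X$ to the subspaces of $\ell^2(X)$. Hence the implications (a)$\Rightarrow$(b) in Theorems \ref{B} and \ref{C} follow from the next known result. It is \cite[Theorem 2.8 and Proposition 2.7]{BM}, combined with \cite{DSR} to pass from Borel to analytic sets, and its proof does not use \cite[Lemma 5.1]{BM}.

\begin{proposition}\label{known}
Assertion {\rm (BM2)} holds on separable Banach spaces with type $2$. The converses of {\rm (BM1)} and {\rm (BM2)} hold on separable Banach spaces with cotype $2$.
\end{proposition}

We also need the standard reduction to vectors of equal norm (see \cite{J}).

\begin{lemma}\label{equal}
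Let $(\chi_c)$ be either $(g_c)$ or $(u_c)$. Over all finite families of unit vectors $y_1,\dots,y_n\in X$, the quantity $n^{-1}\EE\|\sum\chi_cy_c\|^2$ is unbounded if $X$ fails type $2$, and has infimum $0$ if $X$ fails cotype $2$.
\end{lemma}
\begin{proof}
Given finitely many $x_i\ne0$, repeat $x_i/\|x_i\|$ exactly $\lfloor N\|x_i\|^2\rfloor$ times. By the central limit theorem, the quantity tends to $\EE\|\sum g_ix_i\|^2/\sum\|x_i\|^2$ as $N\to\infty$.
\end{proof}

The following classical facts will be used freely (see \cite{LT} and \cite[\S26]{GK}).
\begin{itemize}
\item Partial sums $S_j$ of independent symmetric variables satisfy L\'evy's inequality $\mathbb P(\max_{j\le n}|S_j|>t)\le2\,\mathbb P(|S_n|>t)$. In the scalar case they converge almost surely if they are almost surely bounded.
\item Kahane's inequality $(\EE\|\sum u_cx_c\|^4)^{1/2}\le C\,\EE\|\sum u_cx_c\|^2$ holds with an absolute constant.
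\item If a real random variable is, for each $k$, a finite sum of independent variables $\xi_{k,j}$, and $\max_j|\xi_{k,j}|\to0$ in probability, then it is Gaussian (possibly degenerate).
\end{itemize}

\subsection{Poisson suspensions}
Call $(\Omega,\nu,S)$ a \emph{good system} if $\nu$ is a sigma-finite measure on a standard Borel space $\Omega$, the map $S$ is invertible and preserves $\nu$, and \emph{every} $f\in L^2(\nu)$ has an absolutely continuous spectral measure.

\begin{proposition}\label{poisson}
Let $T\in\mathfrak L(X)$, let $(\Omega,\nu,S)$ be a good system, and let $\Phi:\Omega\to X$ be a measurable map having all moments, with $\Phi\circ S=T\Phi$ a.e. Assume that no nonzero $x^*\in X^*$ satisfies $x^*\circ\Phi=0$ a.e. Then the conclusion of Theorem \ref{A} holds.
\end{proposition}
\begin{proof}
Replace $\Omega$ by $\Omega\times\CC$, with a Gaussian measure and the identity map on the second factor, and replace $\Phi(\omega)$ by $\zeta\Phi(\omega)$. The hypotheses are preserved, and the essential range $R$ of $\Phi$ is now stable under multiplication by nonzero scalars. By the Hahn--Banach theorem, finite sums of points of $R$ are dense in $X$.

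Let $\mathcal N$ be a Poisson point process on $\Omega$ with intensity $\nu$. The cumulants of $\sum_{\omega\in\mathcal N}\|\Phi(\omega)\|_i$ are the finite numbers $\int\|\Phi\|_i^p\,d\nu$. So the series $\xi=\sum_{\omega\in\mathcal N}\Phi(\omega)$ converges absolutely almost surely, and $\xi$ has all moments. Let $\mu$ be its law. The map $\mathcal N\mapsto S(\mathcal N)$, called the Poisson suspension of $S$, preserves the law of $\mathcal N$ and changes $\xi$ into $T\xi$. Thus $(T,\mu)$ is a factor of the suspension, and it suffices to check the mixing properties for the latter.

On centred functions, the Koopman operator of the suspension is the direct sum of the symmetric tensor powers of order $\ge1$ of that of $S$ (see \cite{Roy}). Hence its spectrum is absolutely continuous. Next, consider finitely many events determined by $\mathcal N\cap C$, where $\nu(C)<\infty$. Their translates by times $h_s$ are determined by the sets $\mathcal N\cap S^{-h_s}C$. By the Riemann--Lebesgue lemma, the overlaps of the sets $S^{-h_s}C$ have measure tending to $0$ when all gaps between the $h_s$ tend to infinity. So, up to a probability tending to $0$, the translated events coincide with independent events. Every event can be approximated by events of this kind, which gives mixing of all orders.

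Finally, let $x_1,\dots,x_d\in R$, $i\ge1$ and $\veps>0$. Choose a set $C$ of finite measure which meets each $\{\|\Phi-x_s\|_i<\veps\}$ in positive measure and satisfies $\int_{\Omega\setminus C}\|\Phi\|_i\,d\nu<\veps$. With positive probability, $\mathcal N\cap C$ consists of exactly $d$ points $\omega_s$, with $\|\Phi(\omega_s)-x_s\|_i<\veps$. Independently, with probability at least $1/2$, the other points contribute at most $2\veps$. Then $\|\xi-\sum x_s\|_i\le(d+2)\veps$. Hence $\mu$ has full support.
\end{proof}

\section{The Lebesgue case}

\subsection{The idea}
If $TE(\lambda)=\lambda E(\lambda)$, then the map $(\lambda,u)\mapsto uE(\lambda)$ intertwines the twist $(\lambda,u)\mapsto(\lambda,\lambda u)$ of $\TT^2$ with $T$. The only singular part in the spectrum of the twist comes from its invariant functions. To weaken that part, we double the total mass and switch the vector off half of the time, according to a very slow rotation. Switching does not produce an orbit of $T$, but a small displacement of the eigenvalues turns it into one. After infinitely many such steps no singular part is left. The resulting measure is a restricted infinite product, of the kind studied in \cite{H}.

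\subsection{Construction of a good system}

\begin{lemma}\label{key}
Let $E:\TT\to X$ be a Borel map with relatively compact range such that $TE(\lambda)=\lambda E(\lambda)$ for all $\lambda$. There are a good system $(\Omega,\nu,S)$ and a measurable map $\Phi:\Omega\to X$ having all moments such that $\Phi\circ S=T\Phi$ a.e., and such that $x^*\circ\Phi=0$ a.e. implies $x^*\circ E=0$ a.e.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of all sequences $\omega=(\lambda,u,\alpha_1,t_1,\alpha_2,t_2,\dots)$ in $\TT$, and put
$$S\omega=(\lambda,\lambda u,\alpha_1,\alpha_1t_1,\alpha_2,\alpha_2t_2,\dots).$$
Let $B$ be the upper half-circle and $\beta=2m$, so that $\beta(B)=1$. Let $\rho_k$ be the uniform probability measure on $\{e^{i\theta};\ |\theta|\le\eta_k\}$, where $\eta_k\in(0,4^{-k}]$ will be chosen later. Define
$$\pi_n=m\otimes m\otimes\bigotimes_{k\le n}(\rho_k\otimes\beta),\qquad
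\nu_n=\pi_n\otimes\bigotimes_{k>n}(\rho_k\otimes\beta_{|B}).$$
Then $\nu_n$ is the restriction of $\nu_{n+1}$ to $\Omega_n=\{\omega;\ t_k\in B\text{ for all }k>n\}$. So $\nu=\sup_n\nu_n$ is a sigma-finite measure carried by $\bigcup_n\Omega_n$.

\begin{fact}
For any choice of the $\eta_k$, the system $(\Omega,\nu,S)$ is good.
\end{fact}
\begin{proof}[Proof of Fact 1]
The map $(\alpha,t)\mapsto(\alpha,\alpha t)$ preserves $\rho_k\otimes\beta$ and moves $\rho_k\otimes\beta_{|B}$ by at most $\eta_k$ in norm. Hence $\|\nu_n\circ S^{-1}-\nu_n\|\le2^n\sum_{k>n}4^{-k}\to0$, and $S$ preserves $\nu$.

The functions $f=g\mathbf 1_{\Omega_n}$, with $n\ge0$ and $g\in L^2(\pi_n)$, are dense in $L^2(\nu)$. For such a function,
$$\langle f\circ S^h,f\rangle=\langle g\circ S^h,g\rangle_{L^2(\pi_n)}\prod_{k>n}c_k(h),$$
where
$$c_k(h)=\int\beta(B\cap\alpha^{-h}B)\,d\rho_k(\alpha)=\sum_{j\in\ZZ}2|\widehat{\mathbf 1_B}(j)|^2\int\alpha^{jh}\,d\rho_k(\alpha).$$
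Thus $c_k(h)=\int z^h\,d\tau_k$ for a probability measure $\tau_k$ which has mass $1/2$ at the point $1$ and is otherwise absolutely continuous. All the factors are positive definite. So, for each $N>n$, the spectral measure of $f$ is the convolution of $\tau_{n+1}*\dots*\tau_N$ with a positive measure of mass $\|f\|^2$. Its singular part therefore has mass at most $2^{n-N}\|f\|^2$, and must vanish. The vectors with absolutely continuous spectral measure form a closed subspace, so Fact 1 follows.
\end{proof}

Put $\Psi_0=uE(\lambda)$ and, inductively,
$$\Psi_k=\sum_j\widehat\varphi_k(j)\,t_k^j\,\Psi_{k-1}(\lambda\alpha_k^j,u,\alpha_1,\dots,t_{k-1}),$$
where $\varphi_k$ is a Fej\'er mean of $\mathbf 1_B$, to be chosen. Each $\Psi_k$ is a finite linear combination of maps
$$\omega\mapsto u\,t_1^{j_1}\cdots t_k^{j_k}\,E(\lambda\alpha_1^{j_1}\cdots\alpha_k^{j_k}).$$
Composing such a map with $S$ multiplies it by the corresponding eigenvalue. Hence $\Psi_k\circ S=T\Psi_k$.

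Let $\Phi_k=\Psi_k\mathbf 1_{\Omega_k}$. The difference $\Phi_k-\Phi_{k-1}$ vanishes off $\Omega_k$, and on $\Omega_k$ it equals
$$(\varphi_k-\mathbf 1_B)(t_k)\,\Psi_{k-1}+\sum_j\widehat\varphi_k(j)\,t_k^j\bigl[\Psi_{k-1}(\lambda\alpha_k^j,\dots)-\Psi_{k-1}(\lambda,\dots)\bigr].$$
Its $L^p$ norms are computed with respect to $\pi_k$, so they do not depend on later choices. We first choose $\varphi_k$ to make the first term small; the norms of that term do not involve $\eta_k$. The sum over $j$ is then finite, and it tends to $0$ as $\eta_k\to0$, because translation is continuous in $L^p(m)$ for vector-valued functions. We may therefore arrange that
$$\Bigl(\int\|\Phi_k-\Phi_{k-1}\|_k^p\,d\nu\Bigr)^{1/p}\le2^{-k}\qquad(p=1,\dots,k).$$
Then $\Phi_k$ converges almost everywhere, and in every $L^p$ for every semi-norm, to a map $\Phi$ having all moments. Since $\Phi=\lim\Psi_k$ a.e., we have $\Phi\circ S=T\Phi$ a.e.

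Finally, let $w$ be a bounded Borel function on $\TT$. Integrating in $t_k,\dots,t_1$ and using $2\widehat\varphi_i(0)=1$, we get
$$\int w(\lambda)\,\bar u\,\langle x^*,\Phi_k\rangle\,d\nu=\int w\,\langle x^*,E\rangle\,dm.$$
This identity passes to the limit and gives the last assertion of the lemma.
\end{proof}

\subsection{The proof}
We now prove Theorem \ref{A}. Let $(U_i)$ be a countable basis of open sets for $X$. The set $A_i=\{\lambda\in\TT;\ \ker(T-\lambda)\cap U_i\ne\emptyset\}$ is analytic. By the Jankov--von Neumann theorem (\cite[18.A]{Ke}), one can select a point of $\ker(T-\lambda)\cap U_i$ in a Lebesgue-measurable way on $A_i$. By Lusin's theorem, $A_i$ is covered, up to a null set, by countably many compact subsets on which this selection is continuous. Extend all these restrictions by $0$, and enumerate them as $(E_j)$. Each $E_j$ satisfies the hypothesis of Lemma \ref{key}, and for almost every $\lambda$ the vectors $E_j(\lambda)$ are dense in $\ker(T-\lambda)$. By (\ref{span}), no nonzero $x^*$ satisfies $x^*\circ E_j=0$ a.e. for all $j$.

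Apply Lemma \ref{key} to each $E_j$, and take the disjoint union of the resulting systems. Multiply the $j$-th measure by a positive constant so small that the $j$-th piece contributes at most $2^{-j}$ to $\int\|\Phi\|_j^p$ for $p=1,\dots,j$. The union is a good system, and Proposition \ref{poisson} applies.\qed

\section{A family of operators}

\subsection{How to construct the spectrum}
We need a Cantor set which carries a Rajchman measure, although it has no short arithmetical relations at certain scales. The construction is a random one, in the tradition of Rudin's independent sets of multiplicity (\cite{Ru}, \cite{Ko}). What matters here is that the length of the excluded relations may be any $o(n_k)$, where $n_k$ is the number of arcs.

Fix integers $5\le r_k\le k+5$ for $k\ge1$, and put $n_0=1$, $n_k=r_1\cdots r_k$. Fix also integers $D_k\ge2$ with $D_k=o(n_k)$. The number $R_k$ of vectors $a\in\ZZ^{n_k}$ with $\sum|a_i|\le D_k$ is at most $2^{D_k}\binom{n_k+D_k}{D_k}=e^{o(n_k)}$. Define
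$$q_0=1,\qquad q_k=100\cdot4^{k+D_k}\,n_{k+1}R_k\,q_{k-1}^4,\qquad\delta_k=q_k^{-4}.$$
Since $\frac{\log q_k}{n_k}\le\frac45\,\frac{\log q_{k-1}}{n_{k-1}}+o(1)$, we have $\log q_k=o(n_k)$.

\begin{lemma}\label{cantor}
There are families $\PP_k$, $k\ge0$, of $n_k$ disjoint closed arcs $I$ of length $\delta_k$ and centre $\lambda_I$, with the following properties.
\begin{enumerate}[\rm (1)]
\item Each $I\in\PP_{k-1}$ contains exactly $r_k$ arcs of $\PP_k$, denoted by $Ic$, $1\le c\le r_k$.
\item $\bigl|\prod_{I\in\PP_k}\lambda_I^{a_I}-1\bigr|\ge1/q_k$ whenever $k\ge1$ and the integers $a_I$ satisfy $0<\sum|a_I|\le D_k$.
\item The probability measure $\kappa$ which gives mass $1/n_k$ to each $I\in\PP_k$ is a Rajchman measure.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with any arc of length $1$. Given $\PP_{k-1}$, choose for each $I\in\PP_{k-1}$ the $r_k$ new centres uniformly in the concentric arc of length $\delta_{k-1}-\delta_k$, all choices being independent. Conditioning on all centres but one shows that a given inequality in (2) fails with probability at most $2\pi/(q_k\delta_{k-1})<1/(4R_k)$. So (2) holds with probability at least $3/4$. Since $D_k\ge2$, it implies that the new arcs are disjoint.

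Let $\kappa_k$ be the average of the uniform probability measures on the arcs of $\PP_k$. Then $\|\EE\kappa_k-\kappa_{k-1}\|\le2\delta_k/\delta_{k-1}$. By Hoeffding's inequality, with probability at least $1/2$,
$$|\widehat\kappa_k(n)-\EE\widehat\kappa_k(n)|\le6\sqrt{(\log q_k)/n_k}\qquad\text{for all }|n|\le q_k^5.$$
Fix a choice satisfying this and (2). We always have $|\widehat\kappa_k(n)|\le2/(|n|\delta_k)$, so both $|\widehat\kappa_k(n)|$ and $|\widehat\kappa_{k-1}(n)|$ are at most $2/q_k$ when $|n|>q_k^5$. Therefore $\gamma_k:=\|\widehat\kappa_k-\widehat\kappa_{k-1}\|_\infty\to0$. If $\delta_{k-1}^{-1}\le|n|<\delta_k^{-1}$, comparing $\kappa$ with $\kappa_{k+1}$ and then with $\kappa_{k-2}$ gives
$$|\widehat\kappa(n)|\le\delta_{k+1}/\delta_k+\gamma_{k+1}+\gamma_k+\gamma_{k-1}+2\delta_{k-1}/\delta_{k-2},$$
which tends to $0$.
\end{proof}

From now on, an \emph{arc} is a member of some $\PP_k$, and $K=\bigcap_k\bigcup\PP_k$ is the support of $\kappa$. Let $P$ be a trigonometric polynomial on $\TT^{\PP_k}$ of total degree at most $D_k$, and let $\|P\|_A$ be the sum of the moduli of its coefficients. Summing geometric series, we deduce from (2) that
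\begin{equation}\label{equi}
\Bigl|\avg_{h<H}P\bigl((\lambda_I^h)_I\bigr)-\int P\Bigr|\le\frac{2q_k}H\,\|P\|_A.
\end{equation}
This yields a mean-square form of Kronecker's theorem, by the usual Fej\'er kernel argument.

\begin{lemma}\label{kron}
Let $\mathcal A\subset\PP_k$ be nonempty, and let $L\ge1$ be an integer with $|\mathcal A|L\le D_k$. Given $w_I\ge0$ and $\zeta_I\in\TT$, there is an integer $0\le h<q_k^2$ such that
$$\sum_{I\in\mathcal A}w_I|\lambda_I^h-\zeta_I|^2\le\frac3L\sum_{I\in\mathcal A}w_I.$$
\end{lemma}
\begin{proof}
Put $F(z)=\sum_{|j|<L}(1-|j|/L)z^j$ and $W=\prod_{I\in\mathcal A}F(z_I\bar\zeta_I)\ge0$. Then $\int W=1$ and $\int W|z_I-\zeta_I|^2=2/L$ for $I\in\mathcal A$. These polynomials have degree at most $D_k$ and $A$-norm at most $4L^{|\mathcal A|}\le4\cdot2^{D_k}$. With $H=q_k^2$, the error in (\ref{equi}) is thus at most $1/(10L)$. So the required inequality holds on average over $h$, with the weights $W((\lambda_I^h)_I)$.
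\end{proof}

\subsection{Construction of the operators}
A \emph{charge} is a complex function $Z$ on the arcs such that $Z(I)=\sum_cZ(Ic)$ for all $I$. Write $Z_k=(Z(I))_{I\in\PP_k}$, and denote by $|\cdot|_p$ the $\ell^p$ norm of a finite vector. Let $X\ne\{0\}$ be a separable Banach space. Fix $1\le p<\infty$, numbers $b_k\in[2^{-k},1]$, and vectors $x_{k,c}$ ($k\ge1$, $c\le r_k$) in the unit ball of $X$. Let $Y$ be the space of charges for which
\begin{equation}\label{norm}
\|Z\|^p:=\sum_{k\ge0}b_k^p\,|Z_k|_p^p+\sum_{k\ge1}\ \sum_{I\in\PP_{k-1}}\Bigl\|\sum_cZ(Ic)\,x_{k,c}\Bigr\|^p<\infty.
\end{equation}
It is isometric to a closed subspace of $\ell^p(X)$. Extending functionals to $\ell^p(X)$ and truncating them, we see that each element of $Y^*$ is a pointwise limit of linear combinations of the coordinates $Z(I)$. In particular, these coordinates generate the Borel sigma-algebra.

A \emph{test function} is a Lipschitz function $f$ defined on $\bigcup\PP_k$ for some $k$. Put
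$$Z(f)=\lim_{j\to\infty}\sum_{J\in\PP_j}f(\lambda_J)Z(J).$$
Since $|Z(J)|\le2^j\|Z\|$ for $J\in\PP_j$, a comparison of consecutive sums shows that the limit exists. It also shows that if $f$ is $L$-Lipschitz on each arc of $\PP_k$, then
\begin{equation}\label{disc}
\sum_{I\in\PP_k}|Z(f\mathbf 1_I)-f(\lambda_I)Z(I)|\le L\veps_k\|Z\|,\qquad\veps_k:=\sum_{j\ge k}2^{j+1}n_{j+1}\delta_j.
\end{equation}
By the choice of the $q_j$, we have $\veps_k\le2^{-k}q_k^{-3}$ for $k\ge1$.

Our operator is multiplication by the variable $z$, that is,
$$TZ(I)=Z(z\mathbf 1_I).$$
By (\ref{disc}), $\sum_{I\in\PP_{k-1}}\sum_c|TZ(Ic)-\lambda_IZ(Ic)|\le\veps_{k-1}\|Z\|$. So $T$ multiplies each term of (\ref{norm}) by a unimodular scalar, up to summable errors, and is bounded on $Y$. Moreover, $(T^hZ)(f)=Z(z^hf)$ for every test function $f$.

For $\lambda\in K$, let $E(\lambda)$ be the charge $I\mapsto\mathbf 1_I(\lambda)$. For an arc $I$, let $\kappa_I$ be the charge $J\mapsto\kappa(I\cap J)$.

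\begin{lemma}\label{space}
\begin{enumerate}[\rm (1)]
\item Every eigenvector of $T$ is a multiple of some $E(\lambda)$.
\item Suppose that $\sum_k(b_k^p+\max_c\|x_{k,c}\|^p)<\infty$. Then $Y_0=\overline{\rm span}\,E(K)$ is a $T$-invariant subspace of $Y$ containing every $\kappa_I$, and the $\TT$-eigenvectors of $T_{|Y_0}$ are $\mathcal U_0$-perfectly spanning.
\item Suppose that $r_k=5$, $x_{k,c}=0$ and $b_k=b^k$, where $b\,5^{1/p-1}<1$. Then $Y$ is isomorphic to $\ell^p$, and the $\kappa_I$ span a dense subspace of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $TZ=\lambda Z$ and $\lambda\notin I$, then $Z(I)=(TZ-\lambda Z)\bigl(\mathbf 1_I/(z-\lambda)\bigr)=0$. The assertion follows by additivity.

(2) The map $E:K\to Y\subset\ell^p(X)$ is a uniform limit of locally constant maps, so it is continuous. Clearly $TE(\lambda)=\lambda E(\lambda)$ and $\kappa_I=\int_IE\,d\kappa$. A Borel set $D$ of extended uniqueness is $\kappa$-null, so $K\setminus D$ is dense in $K$.

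(3) Let $V$ be the map which divides each entry of a vector equally among the five sub-arcs. Its $\ell^p$ norm is $5^{1/p-1}$. Put $Z'_0=Z_0$ and $Z'_k=Z_k-VZ_{k-1}$. For $k\ge1$, the $Z_k'$ range independently over the vectors having sum zero on each group of five, and $Z_k=\sum_{j\le k}V^{k-j}Z'_j$. Convolution with a summable geometric sequence is bounded on $\ell^p$, so $\|Z\|^p$ is equivalent to $\sum_kb^{kp}|Z'_k|_p^p$. Hence $Y$ is isomorphic to the $\ell^p$-sum of $\CC$ and countably many copies of one four-dimensional space. The charges with finitely many nonzero $Z'_k$ are dense, and they are the linear combinations of the $\kappa_I$.
\end{proof}

\subsection{A rigidity criterion}
For a finite vector $z$ and $s\ge0$, let $d(z,s)$ be the $\ell^2$ distance from $z$ to the set of vectors with at most $s$ nonzero entries.

\begin{proposition}\label{rigid}
Let $\mu$ be a weakly mixing $T$-invariant probability measure on $Y$. Suppose that, for $k$ in some infinite set, there are positive integers $s_k,L_k$ with $4s_kL_k\le D_k$ and $L_k\to\infty$, such that along this set
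\begin{equation}\label{sparse}
d(Z_k,s_k)\to0\quad\text{and}\quad|Z_k|_2^2/L_k\to0\qquad\text{in $\mu$-probability.}
\end{equation}
Then $\mu$ is Gaussian and $(T,\mu)$ is rigid.
\end{proposition}
\begin{proof}
We regard the $Z(f)$ as random variables on $(Y,\mu)$. Whenever $s_k$ or $L_k$ appears, $k$ belongs to the given infinite set.

\begin{fact}
If $\psi$ is a test function of modulus $1$, then the processes $(Z(\psi f))_f$ and $(Z(f))_f$ have the same law.
\end{fact}
\begin{proof}[Proof of Fact 2]
By linearity in $f$, it suffices to show that $\EE\,G(Z(\psi f))=\EE\,G(Z(f))$ for a single $f$ and a bounded Lipschitz function $G$. The constants $C$ below depend only on $f$, $\psi$ and $G$.

Fix $Z\in Y$ and a large $k$, and write $q=q_k$. Apply Lemma \ref{kron} to the $s_k$ largest entries of $Z_k$, with $w_I=|Z(I)|^2$. We get $h<q^2$, depending on $Z$, such that
$$\sum_{I\in\PP_k}|\lambda_I^h-\psi(\lambda_I)|^2|Z(I)|^2\le\Delta_k(Z)^2:=3|Z_k|_2^2/L_k+4\,d(Z_k,s_k)^2.$$
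Put $v_I=(\lambda_I^h-\psi(\lambda_I))f(\lambda_I)Z(I)$. For $i<q^3$, (\ref{disc}) gives
$$\Bigl|Z(z^{i+h}f)-Z(z^i\psi f)-\sum_Iv_I\lambda_I^i\Bigr|\le C2^{-k}\|Z\|.$$
By (\ref{equi}), and since $n_k\le q$, we have $\avg_{i<q^3}|\sum_Iv_I\lambda_I^i|^2\le2\sum_I|v_I|^2\le C\Delta_k(Z)^2$. Also, replacing $i$ by $i+h$ changes $\avg_{i<q^3}G(Z(z^if))$ by at most $C/q$. Altogether,
$$\Bigl|\avg_{i<q^3}G\bigl(T^iZ(f)\bigr)-\avg_{i<q^3}G\bigl(T^iZ(\psi f)\bigr)\Bigr|\le C\bigl(q^{-1}+\Delta_k(Z)+2^{-k}\|Z\|\bigr).$$
The integer $h$ no longer appears. The left-hand side is uniformly bounded, and it tends to $0$ in probability by (\ref{sparse}). Integrate and use the invariance of $\mu$.
\end{proof}

Taking $\psi$ constant shows that the law of $Z$ is rotation-invariant. Next, let $U$ be a union of arcs of some $\PP_k$, and take $\psi=z^n$ on $U$ and $\psi=1$ on the other arcs. Let $F$ be a bounded function of the $Z(I)$ with $I\subset U$, and $F'$ a bounded function of the $Z(I)$ with $I\cap U=\emptyset$. Fact 2 gives $\EE[(F\circ T^n)F']=\EE[FF']$. Averaging over $n$, we get $\EE[FF']=\EE F\,\EE F'$ by ergodicity. Consequently, \emph{the families $(Z(J))_{J\subset I}$ attached to pairwise disjoint arcs $I$ are independent.}

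\begin{fact}
There is a finite continuous positive measure $\sigma$ on $K$ such that each $Z(I)$ is complex Gaussian with variance $\sigma(I)$.
\end{fact}
\begin{proof}[Proof of Fact 3]
Let $\lambda\in K$, and let $I_k\in\PP_k$ contain $\lambda$. The variables $Z(I_0)-Z(I_k)$ are partial sums of independent symmetric variables. Adding the further independent symmetric term $Z(I_k)$ gives $Z(I_0)$. By L\'evy's inequality these sums are almost surely bounded, so $\xi=\lim Z(I_k)$ exists almost surely. By (\ref{disc}), $\xi\circ T=\lambda\xi$. Weak mixing forces $\xi$ to be constant, and symmetry gives $\xi=0$.

Fix $t>0$. By compactness, $K$ is covered by finitely many disjoint arcs $I$ with $\mu(|Z(I)|>t)<1/2$. Given such an $I$, list the arcs of $\PP_j$ contained in it in their natural order. Every $Z(J)$, with $J\subset I$ of generation at most $j$, is a difference of two of the corresponding partial sums. Applying L\'evy's inequality and letting $j\to\infty$, we obtain
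$$\mu\Bigl(\sup_{J\subset I}|Z(J)|>2t\Bigr)\le2\mu(|Z(I)|>t)<1.$$
By independence, $M:=\limsup_k\max_{J\in\PP_k}|Z(J)|$ is at most $2t$ with positive probability. But $M\circ T=M$ by (\ref{disc}), so $M$ is constant almost surely. As $t$ is arbitrary, $M=0$.

Thus $Z(I)$ is, for every large $k$, a sum of independent terms whose maximum tends to $0$. Its real part is therefore Gaussian, and $Z(I)$ is complex Gaussian by rotation invariance. The variances are additive, so they define a measure $\sigma$ on $K$. This measure has no atoms because $\xi=0$ for every $\lambda$.
\end{proof}

By Fact 3 and independence, $\mu$ is Gaussian and $\EE|Z(f)|^2=\int|f|^2d\sigma$ for every test function $f$. To prove rigidity, we may assume that $\sigma\ne0$.

For large $k$, let $\mathcal A_k$ consist of $4s_k$ arcs of $\PP_k$ of largest $\sigma$-measure, and let $v$ be the least of their measures. Put
$$W_k=\sum_{I\in\PP_k}\min(\sigma(I),v)=4s_kv+\sigma\Bigl(K\setminus\bigcup\mathcal A_k\Bigr).$$
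Let $\chi_I$ be the indicator of the event $|Z(I)|^2\ge\sigma(I)\log2$. For the arcs with $\sigma(I)>0$, these are independent fair coin tosses. Hence, with probability at least $1/2$,
$$d(Z_k,s_k)^2\ge(\log2)\Bigl(\sum_I\min(\sigma(I),v)\chi_I-s_kv\Bigr)\ge\frac{\log2}4\,W_k.$$
By (\ref{sparse}), it follows that $\sigma(K\setminus\bigcup\mathcal A_k)\to0$.

Now apply Lemma \ref{kron} to $\mathcal A_k$, with $w_I=\sigma(I)$ and $\zeta_I=-1$. Since $q_k^2\delta_k\to0$, we get integers $h_k\ge0$ such that $\int|z^{h_k}+1|^2d\sigma\to0$. As $\sigma$ is continuous and nonzero, $h_k\to\infty$. Finally,
$$\EE|T^{2h_k}Z(I)-Z(I)|^2=\int_I|z^{2h_k}-1|^2d\sigma\to0$$
for every arc $I$. The $Z(I)$ generate the Borel sigma-algebra, so $(T,\mu)$ is rigid.
\end{proof}

\section{Proof of the geometric results}

In Theorems \ref{B} and \ref{C}, (a) implies (b) by Proposition \ref{known}, and (b) clearly implies (c). A measure which is both rigid and strongly mixing is a point mass, and a Gaussian point mass is trivial. So only the examples remain to be constructed.

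\subsection{The case of $\ell^p$, $1\le p<2$}
Choose $b$ with $2^{1/2-1/p}<b<1$, and take
$$r_k=5,\quad x_{k,c}=0,\quad b_k=b^k,\quad s_k=L_k=2^k,\quad D_k=4^{k+1}.$$
By Lemma \ref{space}, $Y=Y_0$ is isomorphic to $\ell^p$, and the $\TT$-eigenvectors of $T$ are $\mathcal U_0$-perfectly spanning. For every $Z\in Y$ we have $|Z_k|_2\le|Z_k|_p\le b^{-k}\|Z\|$, and $2b^2>1$. Moreover, the entries of $Z_k$ other than the $s_k$ largest have modulus at most $s_k^{-1/p}|Z_k|_p$, so
$$d(Z_k,s_k)\le s_k^{1/2-1/p}|Z_k|_p\le\bigl(2^{1/2-1/p}/b\bigr)^k\|Z\|.$$
Thus (\ref{sparse}) holds pointwise, and Proposition \ref{rigid} applies to every weakly mixing measure.

\subsection{Spaces without type 2}
In general, (\ref{sparse}) will come from the invariance of the measure. We first put the failure of type 2 into a uniform shape.

\begin{lemma}\label{vectors}
Suppose that $X$ fails type $2$, and let $0<\theta<1$ and $A\ge1$. There are an integer $r\ge A^2$ and unit vectors $y_1,\dots,y_r\in X$ such that
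$$\EE\Bigl\|\sum_cu_cz_cy_c\Bigr\|^2\ge A^2\,d(z,\theta r)^2\qquad\text{for all }z\in\CC^r.$$
\end{lemma}
\begin{proof}
Write $\rho(J)=(\EE\|\sum_{c\in J}u_cy_c\|^2)^{1/2}$. By Lemma \ref{equal}, there are $n$ unit vectors with $\rho(\{1,\dots,n\})>2A\sqrt n/\theta$. Start with $R=\{1,\dots,n\}$. As long as $R$ has a subset $J$ with $|J|>\theta|R|$ and $\rho(J)<A\sqrt{|R|}$, remove $J$ from $R$. If this exhausted all indices, the triangle inequality would give
$$\rho(\{1,\dots,n\})\le A\sqrt n\sum_{i\ge0}(1-\theta)^{i/2}\le2A\sqrt n/\theta.$$
So we stop at a nonempty set $R$, of cardinality $r$ say, and we keep only its vectors. Then $r\ge\rho(R)\ge A\sqrt r$.

Given $z\in\CC^r$, let $J$ index its $\lfloor\theta r\rfloor+1$ largest entries, and let $t$ be the least of their moduli. Then $d(z,\theta r)\le t\sqrt r$. By the contraction principle, $\EE\|\sum u_cz_cy_c\|^2\ge t^2\rho(J)^2\ge A^2t^2r$.
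\end{proof}

For each $j\ge1$, apply the lemma with $\theta=16^{-j}$ and $A=4^j$, obtaining vectors $y_{j,c}$, $c\le r^{(j)}$. Choose an increasing sequence of integers $k_j\ge\max(2j,r^{(j)})$; one more largeness condition is imposed below. Take $p=2$. For $k=k_j$, set
$$r_k=r^{(j)},\quad x_{k,c}=2^{-j}y_{j,c},\quad b_k=2^{-j},\quad s_k=\lceil16^{-j}n_k\rceil,\quad L_k=8^j,\quad D_k=4s_kL_k.$$
For the other $k$, set $r_k=5$, $x_{k,c}=0$, $b_k=2^{-k}$ and $D_k=2$. For $k=k_j$ we have $2^{-j}5^k\le D_k\le8\cdot2^{-j}n_k$; in particular, $D_k=o(n_k)$.

For $z\in\CC^{r^{(j)}}$, consider the function $N_z(u)=\|\sum_cu_cz_cy_{j,c}\|$ on $\TT^{r^{(j)}}$. The functions $N_z^2/\int N_z^2$ and $N_z^4/\int N_z^4$, $z\ne0$, form a compact set in the uniform norm. So each of them is within $1/8$ of one of finitely many trigonometric polynomials, which depend only on the $y_{j,c}$. We take $k_j$ so large that these polynomials have degree at most $2^{-j}5^{k_j}$ and $A$-norm at most $4^{k_j}/8$. Then (\ref{equi}) gives, for $k=k_j$, all $I\in\PP_{k-1}$ and all $z$,
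\begin{equation}\label{mom}
\frac12\int N_z^e\le\avg_{h<q_k^2}N_z^e\bigl((\lambda_{Ic}^h)_c\bigr)\le\frac32\int N_z^e\qquad(e=2,4).
\end{equation}

By Lemma \ref{space}, $Y_0$ is a subspace of $\ell^2(X)$ on which $T$ has $\mathcal U_0$-perfectly spanning $\TT$-eigenvectors. Let $\mu$ be any invariant probability measure. We check (\ref{sparse}) along $(k_j)$. The second condition is clear, since $|Z_k|_2^2/L_k\le2^{-j}\|Z\|^2$ for $k=k_j$.

For the first one, fix $Z$ and $k=k_j$. Put $z_I=(Z(Ic))_c$ for $I\in\PP_{k-1}$, and
$$Q(h)=\sum_IN_{z_I}^2\bigl((\lambda_{Ic}^h)_c\bigr),\qquad\Sigma=\sum_I\int N_{z_I}^2.$$
By Lemma \ref{vectors},
$$\Sigma\ge16^j\sum_Id(z_I,16^{-j}r_k)^2\ge16^j\,d(Z_k,s_k)^2.$$
By (\ref{mom}) and the inequalities of Minkowski and Kahane, the averages over $h<q_k^2$ satisfy $\avg Q\ge\Sigma/2$ and $(\avg Q^2)^{1/2}\le C\Sigma$, with $C$ absolute. The Paley--Zygmund inequality shows that $Q(h)\ge\Sigma/4$ for a proportion at least $a$ of these $h$, where $a>0$ is absolute. For such $h$, the $k$-th term of the second sum in (\ref{norm}), together with (\ref{disc}), gives
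$$\|T^hZ\|\ge2^{-j}Q(h)^{1/2}-h\veps_k\|Z\|\ge2^{j-1}d(Z_k,s_k)-\|Z\|.$$
Integrating and using the invariance of $\mu$, we obtain for every $\eta>0$
$$a\,\mu\bigl(d(Z_k,s_k)>\eta,\ \|Z\|\le j\bigr)\le\mu\bigl(\|Z\|\ge2^{j-1}\eta-j\bigr)\xrightarrow{j\to\infty}0.$$
This proves (\ref{sparse}). By Proposition \ref{rigid}, every weakly mixing measure for $T_{|Y_0}$ is Gaussian and rigid, and Theorem \ref{B} is proved.\qed

\subsection{Spaces without cotype 2}
We treat the two examples required for Theorem \ref{C} together. In both, $D_k=2$ for all $k$. Let $\mathcal W$ be a complex Gaussian white noise on $K$ with control measure $\kappa$. It defines a random charge $Z(I)=\mathcal W(I)$, and the entries of $Z_k$ are independent with variance $1/n_k$.

Suppose first that $X$ fails cotype 2. By Lemma \ref{equal}, there are unit vectors $y_{j,c}$, $c\le r^{(j)}$, with $\EE\|\sum_cg_cy_{j,c}\|^2\le5^{-j}r^{(j)}$. The left-hand side is at least $1$, so $r^{(j)}\ge5$. Choose increasing integers $k_j\ge r^{(j)}$, and take $p=2$ and $b_k=2^{-k}$. Set $r_k=r^{(j)}$, $x_{k,c}=y_{j,c}$ if $k=k_j$, and $r_k=5$, $x_{k,c}=0$ otherwise. Then
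$$\EE\|Z\|^2\le\sum_k4^{-k}+\sum_j5^{-j}<\infty.$$

For the example on $\ell^p$, $p>2$, take instead $r_k=5$, $x_{k,c}=0$ and $b_k=1$. Then $Y$ is isomorphic to $\ell^p$ by Lemma \ref{space}, and $\EE\|Z\|^p=\EE|g_1|^p\sum_k5^{k(1-p/2)}<\infty$.

In both cases the law $\mu$ of $Z$ is a nontrivial Gaussian measure on $Y$. The charge $TZ$ corresponds to the white noise $z\,d\mathcal W$, which has the same law as $\mathcal W$. So $\mu$ is invariant. Moreover,
$$\EE\bigl[T^nZ(I)\,\overline{Z(J)}\bigr]=\int_{I\cap J}z^n\,d\kappa\to0.$$
A Gaussian system whose covariances tend to $0$ is strongly mixing (see e.g. \cite[Lemma 3.4]{BM}). Thus $T$ is strongly mixing in the Gaussian sense on the invariant subspace ${\rm supp}(\mu)$. On the other hand, $\|E(\lambda)\|=\infty$ for every $\lambda\in K$, so $T$ has no eigenvalue by Lemma \ref{space}.

Finally, ${\rm supp}(\mu)$ contains every $\kappa_I=\EE[\overline{Z(I)}\,Z]$. In the second case it is therefore the whole of $Y$. This proves Theorem \ref{C}.\qed

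\section{Miscellaneous remarks}

\subsection{The hypothesis of Theorem \ref{A}}
On a Hilbert space, $m$-perfect spanning is also necessary for the conclusion of Theorem \ref{A}. Indeed, translate $\mu$ by its barycentre, which is a fixed vector, so that it becomes centred. The Gaussian measure with the same covariance is invariant and has full support (\cite[Section 7.2]{BM}). Its spectrum is absolutely continuous by the Wiener chaos decomposition. Now apply \cite[Proposition 2.7]{BM} to the family of one-sided Fourier sequences of $L^1$ functions. By the F. and M. Riesz theorem, the associated small sets are the Lebesgue-null sets.

\subsection{Mild mixing}
A rigid system is mildly mixing only if it is trivial. So ``strongly mixing'' may be replaced by ``mildly mixing'' in parts (b) and (c) of Theorem \ref{B}. It cannot be replaced by ``weakly mixing'', because of (BM1).

\subsection{Some questions}
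We leave two problems open.
\begin{enumerate}
\item For which Rajchman measures $\sigma$ does (\ref{span}), assumed for all $\sigma$-null sets, give a strongly mixing measure with full support on every Fr\'echet space? Lebesgue measure has this property, and the measures $\kappa$ used for Theorem \ref{B} do not.
\item Can the subspaces of $\ell^2(X)$ in Theorems \ref{B} and \ref{C} be replaced by $\ell^2(X)$ itself, for every $X$?
\end{enumerate}

\end{document}
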